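# Every frequency is a second-harmonic transmission eigenvalue of a symmetric slab

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ayala, Blanco, Cakoni, Hovsepyan and Vogelius gave a computer-assisted proof that every normalized frequency up to 2.03 is a generalized transmission eigenvalue of a homogeneous slab with quadratic nonlinearity. We prove, without a computer, that every frequency is an eigenvalue and has infinitely many inequivalent eigenfunctions. Over any bounded frequency interval we obtain infinitely many real-analytic branches. The existence result extends to dispersive, inhomogeneous, mirror-symmetric slabs. Symmetry cannot be dropped: a generic slab has at most countably many small eigenvalues. This disproves the general form of a conjecture of Cakoni, Hovsepyan, Lassas and Vogelius.

## 1. Introduction

A frequency $\omega>0$ is a *generalized transmission eigenvalue* of the slab $(0,1)$ if

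$$
\begin{gathered}
E_1''+\omega^2q_1E_1=-\omega^2\chi_1E_2\bar E_1,\qquad E_2''+4\omega^2q_2E_2=-\omega^2\chi_2E_1^2,\\
E_2=E_2'=0\quad\text{at }x=0,1,
\end{gathered}\tag{1}
$$

has a nontrivial solution. Equivalently, some incident wave of frequency $\omega$ produces no second harmonic outside the slab [1]. Here $q_1,q_2$ are the permittivities at the two frequencies, and $\chi_1,\chi_2>0$ are the nonlinear susceptibilities. Solutions related by a *gauge transformation* $(E_1,E_2)\mapsto(e^{i\theta}E_1,e^{2i\theta}E_2)$ are called equivalent.

For constant $\chi_j$, rescaling the fields reduces (1) to

$$u''+\alpha u+v\bar u=0,\qquad v''+\beta v+u^2=0,\tag{2}$$

$$v=v'=0\quad\text{at }x=0,1,\tag{3}$$

with $\alpha=\omega^2q_1$ and $\beta=4\omega^2q_2$.

### Previous results

Cakoni, Hovsepyan, Lassas and Vogelius [2] introduced the problem. They proved that eigenfunctions for small $\omega$ cannot be real and must have $H^2\times L^2$ norm at least $c\,\omega^{-2}$. They conjectured [2, §2.1] that every sufficiently small $\omega$ is an eigenvalue, for any nonzero real $q_1=q_2\in C^1[0,1]$ and any bounded positive $\chi_1,\chi_2$.

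The best existence result known to us is due to Ayala, Blanco, Cakoni, Hovsepyan and Vogelius [1, Theorems 1.1 and 1.2]. They treat constant coefficients $(\alpha,\beta)=(\omega^2,4\omega^2)$. Using interval arithmetic, they construct one $C^\infty$ branch of nontrivial solutions of (2)–(3) for $0\le\omega\le2.03$, with the symmetry

$$u(1-x)=\overline{u(x)},\qquad v(1-x)=\overline{v(x)}.\tag{4}$$

Their continuation stops shortly before a numerically observed bifurcation.

### New results

Call a coefficient *symmetric* if it is invariant under $x\mapsto1-x$.

**Theorem A.** For every $M>0$ there are $n_0$ and $C_M$ such that the following holds for every integer $n\ge n_0$.

1. For all real symmetric $\alpha,\beta\in L^\infty(0,1)$ bounded by $M$, problem (2)–(4) has a $W^{2,\infty}$ solution $(u_n,v_n)$ with
$$C_M^{-1}n^2\le\|v_n\|_{L^2}\le\|v_n\|_{L^\infty}\le C_Mn^2.\tag{5}$$
2. For constant coefficients, $(u_n,v_n)\in C^2[0,1]^2$ can be chosen to depend real-analytically on $(\alpha,\beta)\in[-M,M]^2$.

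Taking $(\alpha,\beta)=(\omega^2,4\omega^2)$ gives Theorem 1.2 of [1] with 2.03 replaced by any number, and with infinitely many analytic branches in place of one smooth branch.

**Corollary B.** Let $q_1,q_2\in L^\infty(0,1)$ be real and symmetric. Let $\chi_1,\chi_2\in C^2[0,1]$ be positive and symmetric, with constant ratio. Then every $\omega>0$ is an eigenvalue of (1) and has infinitely many inequivalent eigenfunctions. For each $\omega_0$ and all large $n$, there are eigenfunctions with $\|E_2\|_{L^2}\asymp n^2\omega^{-2}$, uniformly for $0<\omega\le\omega_0$.

This determines the whole positive spectrum of these media and proves the conjecture of [2] for them. Without symmetry, both Corollary B and the conjecture fail, even arbitrarily close to the homogeneous medium.

**Theorem C.** Fix an integer $k\ge2$, and let $\mathcal M=\{(q,\chi)\in C^k[0,1]^2:\ \frac12<q,\chi<2\}$. For all $(q,\chi)$ in a residual, hence dense, subset of $\mathcal M$, problem (1) with $q_1=q_2=q$ and $\chi_1=\chi_2=\chi$ has at most countably many eigenvalues in $(0,1)$.

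We do not claim that a single branch extends over all frequencies, and we do not treat symmetric media with nonconstant $\chi_2/\chi_1$.

### Method

Our solutions have large amplitude. The graph of $|v|$ consists of $2m+1$ arches. Under each arch $u$ oscillates rapidly, and the mean of $u^2$ bends the arch. Adjacent arches are joined by Airy layers, and at each end a nonlinear boundary layer brings $v'$ to zero. For large $m$, the coefficients $\alpha,\beta$ are a small perturbation on each arch. This is why there is no restriction on the frequency.

The ansatz (4) comes from [1]. We also use the Liouville–Green transformation and Airy asymptotics [3], two-point gluing in the style of Shilnikov and Lin [4], and a shooting argument of a kind familiar for Schrödinger–Newton systems [5]. Matching averaged motion to inner layers is a standard idea for slow–fast Hamiltonian systems; see, for example, [6].

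## 2. Coordinates

Until Section 7 we consider (2) on an interval of unspecified length, with piecewise continuous real coefficients. The *reversal* $(u,v)(x)\mapsto(\bar u,\bar v)(-x)$ maps solutions to solutions with reflected coefficients. The *flux* $\operatorname{Im}(\bar uu'+\bar vv')$ is constant in $x$, and is preserved by reversal and by gauge transformations.

Put
$$N=2\pi n,\qquad\varepsilon=N^{-1/6},\qquad(\alpha,\beta)=\varepsilon^8\mu,\qquad\mu=(\mu_1,\mu_2).$$
We use two scalings:
$$\text{type 0: }(\delta,\nu)=(1,\varepsilon^2),\qquad\qquad\text{type 1: }(\delta,\nu)=(\varepsilon,\varepsilon).$$
With $u=\varepsilon a+i\delta b$ and $v=f+i\varepsilon g$, system (2) becomes

$$
\begin{aligned}
a''+(\varepsilon^8\mu_1+f)a+\delta gb&=0,& f''+\varepsilon^8\mu_2f+\varepsilon^2a^2-\delta^2b^2&=0,\\
b''+(\varepsilon^8\mu_1-f)b+\nu ga&=0,& g''+\varepsilon^8\mu_2g+2\delta ab&=0.
\end{aligned}\tag{6}
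$$

The flux is $\varepsilon J$, where $J=fg'-gf'+\delta(ab'-ba')$. We also allow $N=\infty$, meaning $\varepsilon=0$.

Where $v\ne0$, set
$$v=\rho e^{2i\theta},\qquad dt=\rho^{1/2}dx,\qquad r=\rho^{3/2},\qquad U=\rho^{1/4}u,$$
and write a dot for $d/dt$. Define
$$U=e^{i\theta}(\varepsilon A+i\delta B),\quad\dot U=e^{i\theta}(\varepsilon P+i\delta Q),\quad\operatorname{Im}(\bar vv')=\varepsilon\ell,\quad\dot\theta=\varepsilon\gamma.$$
Then
$$\dot r=\tfrac32\rho',\qquad\ell=J-\delta(AQ-BP),\qquad\gamma=\tfrac12\ell r^{-5/3}.$$
The first equation in (2) reads $\ddot U+\sigma U+e^{2i\theta}\bar U=0$, where
$$\sigma=\frac\alpha\rho+\rho^{-3/4}(\rho^{-1/4})''=\varepsilon^8\mu_1r^{-2/3}+\frac{5\dot r^2}{36r^2}-\frac{\ddot r}{6r}.$$
Together with the radial part of the second equation, this gives

$$\ddot r=\tfrac32\left[\varepsilon^2\ell^2r^{-7/3}-\varepsilon^8\mu_2r^{1/3}-(\varepsilon^2A^2-\delta^2B^2)r^{-2/3}\right],\tag{7}$$

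$$
\begin{aligned}
\dot A&=P+\delta\gamma B,&\dot P&=-A-\sigma A+\delta\gamma Q,\\
\dot B&=Q-\nu\gamma A,&\dot Q&=B-\sigma B-\nu\gamma P.
\end{aligned}\tag{8}
$$

Given the first equation in (2), the angular part of the second is equivalent to $\dot J=0$. Thus, for $\varepsilon>0$, a real solution of (7)–(8) with $r>0$ and constant $J$ gives a solution of (2). Its *state* $(r,\dot r,A,P,B,Q,J)$ determines $(u,u',v,v')$ up to gauge.

Where $f>0$, we take $\theta=\frac12\arctan(\varepsilon g/f)$. Then

$$A=\rho^{1/4}\Big(a\cos\theta+\delta b\,\frac{\sin\theta}\varepsilon\Big),\qquad B=\rho^{1/4}\Big(b\cos\theta-\nu a\,\frac{\sin\theta}\varepsilon\Big).\tag{9}$$

The same formulas give $P,Q$ if $\rho^{1/4}a$ and $\rho^{1/4}b$ are replaced by their $t$-derivatives. This change of variables is analytic up to $\varepsilon=0$, where $\rho=f$, $\theta=0$ and $\varepsilon^{-1}\sin\theta=g/(2f)$. By continuity it carries (6) to (7)–(8) at $\varepsilon=0$ as well.

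Finally, introduce $c=(c_1,c_2)$, $S$ and $T$ by
$$A=c_1\cos t+c_2\sin t,\quad P=-c_1\sin t+c_2\cos t,\quad S=Q-B,\quad T=Q+B.$$
In terms of $Z=(c,S,T)$, system (8) is

$$\dot c=G_c,\qquad\dot S=-S+G_S,\qquad\dot T=T+G_T,\qquad|G|\le C(|\sigma|+|\gamma|)\,|Z|.\tag{10}$$

Reversal changes the signs of $\dot r,P,B$ and fixes $r,A,Q,J$. In particular it exchanges $S$ and $T$.

## 3. Two model solutions

**Lemma 1.** The system $b''=fb$, $f''=b^2$ has a solution $(b_0,f_0)$ on $[0,\infty)$ with
$$f_0(0)=f_0'(0)=0,\qquad b_0>0,\qquad b_0'<0,\qquad f_0'(\infty)=1.$$
For each $k>0$, we have $b_0'\le-kb_0$ for all large $x$.

*Proof.* Start from $f=f'=0$, $b=1$, $b'=-\lambda<0$, and follow the solution while $b>0>b'$. In this region $0\le f\le x^2/2$, so there is no blow-up. By uniqueness, $b$ and $b'$ cannot vanish together. An exit through $b=0$ is therefore transversal. So is an exit through $b'=0$, where $b''=fb>0$. The two kinds of exit thus define disjoint open sets of $\lambda>0$.

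For $\lambda=0$ we have $b'>0$ at small $x>0$, so small $\lambda$ exit through $b'=0$. Since $b'\le-\lambda+x^3/6$, all $\lambda\ge2$ exit through $b=0$. By connectedness, some solution never exits.

For this solution $f$ is convex and tends to infinity. Once $f\ge k^2$, we have $(b'+kb)'\ge k(b'+kb)$. As $b'+kb<k$, it follows that $b'+kb\le0$ there. Hence $f'(\infty)=\int_0^\infty b^2$ is finite and positive. A scaling $(b,f)\mapsto L^2(b,f)(Lx)$ makes it equal to 1. ∎

For type 0 and $\varepsilon=0$, the pair $(b_0,f_0)$ solves two of the equations (6). The other two are linear:

$$a''+f_0a+b_0g=0,\qquad g''+2b_0a=0.\tag{11}$$

The next lemma shows that the boundary layer can emit an oscillation. It is the key nondegeneracy in the construction.

**Lemma 2.** For the solution of (11) with $a(0)=g(0)=g'(0)=0$ and $a'(0)=1$, the vector $c(t)$ has a nonzero limit as $t\to\infty$.

*Proof.* Call a function *negligible* if it is $O(x^kb_0(x))$ as $x\to\infty$, for some $k$. By Lemma 1, this class is closed under $\int_x^\infty$. In particular it contains $b_0'=-\int_x^\infty f_0b_0$.

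The quantity $W=a'^2+(1+f_0)a^2+g^2+g'^2$ satisfies $W'\le CW$, whereas $b_0$ decays faster than any exponential. Hence $g''$ is integrable, $g'$ has a limit, and $g=O(x)$.

Put $\hat A=f_0^{1/4}a$. By (9), the pair $(\hat A,d\hat A/dt)$ differs negligibly from $(A,P)$. Moreover,
$$\frac{d^2\hat A}{dt^2}+(1+\sigma)\hat A=-f_0^{-3/4}b_0g,\qquad\sigma=O(t^{-2}),$$
and the right side is negligible. Let $\hat c$ be the analogue of $c$ for $\hat A$. Its derivative is bounded by $C|\sigma||\hat c|$ plus a negligible function. By Gronwall's inequality $\hat c$ converges, and $c$ has the same limit.

Suppose the limit is zero. Integrating from infinity shows that $\hat c$, and hence $a$ and $a'$, are negligible. The pair $(-b_0,2f_0)$ also solves (11). Subtracting a suitable multiple of it, we obtain a nontrivial solution, again denoted $(a,g)$, with
$$g(0)=g'(0)=0,\qquad a,a'\text{ negligible},\qquad g'(\infty)=0.$$
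Then $g'=2\int_x^\infty b_0a$ is negligible and $g$ is bounded. Set
$$H=\frac{a'^2+\frac12g'^2+f_0a^2}{b_0}+2ag.$$
By (11),
$$H'=\frac{f_0'a^2}{b_0}-\frac{b_0'}{b_0^2}\Big(a'^2+\tfrac12g'^2+f_0a^2\Big)\ge0.$$
But $H(0)\ge0$ and $H(\infty)=0$. Thus $H'\equiv0$, which forces $a\equiv g\equiv0$, a contradiction. ∎

Put $I_*=(4/15)^{1/3}$ and $c_*=(\sqrt{I_*},0)$. We define one model solution of (6) at $\varepsilon=0$ for each type.

* **Type 0.** Take $(a_0,b_0,f_0,g_0)$, where $(a_0,g_0)$ is a positive multiple of the solution in Lemma 2. Choose this multiple and the additive constant in $t$ so that $c\to c_*$. Let $J_*$ be the value of $J$ for this solution.
* **Type 1.** Put $a_1(x)=\sqrt{\pi I_*}\operatorname{Ai}(-x)$. Take $a=a_1(x)$, $b=a_1(-x)$, $f=x$, $g=-J_*$ and $t=\frac23x^{3/2}-\frac\pi4$.

We write $t_{\rm mod}(x)$ for the function $t$ of either model. The two lemmas and the standard Airy asymptotics show that, for both models, $J=J_*$ and

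$$r/t\to\tfrac32,\qquad\dot r\to\tfrac32,\qquad c\to c_*,\qquad S,T\to0\qquad(t\to\infty),\tag{12}$$

with $S,T$ integrable at infinity.

## 4. Half-arches

In this section the variables in (7)–(10) are complex, while $t$ stays real. This lets us obtain derivative estimates from Cauchy's inequality. Powers are principal branches.

### The averaged equation

For $\mu\in C([0,1];\mathbb C^2)$, consider

$$y''=-\tfrac32\mu_2(\xi)y^{1/3}-\tfrac34Iy^{-2/3},\qquad y(0)=0,\quad y'(0)=\kappa.\tag{13}$$

For $\mu=0$ and $\kappa,I>0$, it has the first integral $y'^2=\kappa^2-\frac92Iy^{1/3}$. The solution reaches its maximum
$$y_{\max}=\Big(\frac{2\kappa^2}{9I}\Big)^3\qquad\text{at}\qquad\xi_{\max}=\frac{16\,y_{\max}}{5\kappa}.$$
Let $y_*$ be the solution for $(\kappa,I,\mu)=(\frac32,I_*,0)$. It has $\xi_{\max}=1$ and $y_{\max}=\frac{15}{32}$. By concavity, $y_*/\xi\in[\frac{15}{32},\frac32]$ on $(0,1]$. Differentiating $y(\xi_{\max})=y_{\max}$ and $y'(\xi_{\max})=0$ at these parameters gives

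$$\partial_\kappa y(1)=\tfrac{15}8\ne0,\qquad\partial_Iy'(1)=3y_*''(1)/I_*\ne0.\tag{14}$$

For $Y=y/\xi\in C[0,1]$, problem (13) reads
$$Y(\xi)=\kappa-\int_0^\xi\Big(1-\frac z\xi\Big)\Big(\tfrac32\mu_2z^{1/3}Y^{1/3}+\tfrac34Iz^{-2/3}Y^{-2/3}\Big)dz.$$
Its linearization is the identity plus a Volterra operator with kernel $O(z^{-2/3})$, so it is invertible. The implicit function theorem gives a solution depending holomorphically on $(\kappa,I,\mu)$ in a small ball $\mathcal P$ about $(\frac32,I_*,0)$. We shrink $\mathcal P$ so that $|y-y_*|<\xi/10$. On $\mathcal P$,

$$|y/\xi-\kappa|+|y'-\kappa|\le C\xi^{1/3}.\tag{15}$$

### Comparison with the averaged solution

From now on, the coefficient in (7)–(8) is $\mu(t/N)$. The convex set
$$\Omega=\{z\in\mathbb C:\operatorname{Re}z>\tfrac14,\ |z|<2\}$$
contains the closed $\frac15$-neighborhood of $[\frac{15}{32},\frac32]$. On an interval $[K,N]$ with $K\ge1$, put $Z_*=(c_*,0,0)$ and
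$$\|Z\|=\max\{\|c\|_{L^\infty},\|S\|_{L^\infty},\|T\|_{L^\infty},\|S\|_{L^1},\|T\|_{L^1}\}.$$
In this section, constants $C$ do not depend on $K$, $N$, the data, or the radius $\eta$ introduced below.

**Lemma 3.** Let $Z$ be continuous with $\|Z-Z_*\|\le1$, and let $|J-J_*|\le1$. Let $|c^\circ-c_*|\le1$ and $I=(c_1^\circ)^2+(c_2^\circ)^2$, and suppose $(\kappa,I,\mu)\in\mathcal P$. Set $r^\circ(t)=Ny(t/N)$, or $r^\circ=\kappa t$ if $N=\infty$.

If $r$ solves (7) on $[t_1,t_2]\subset[K,N]$ with $r/t\in\Omega$, then $D=|r-r^\circ|/t+|\dot r-\dot r^\circ|$ satisfies
$$\sup_{[t_1,t_2]}D\le C\Big(D(t_1)+\sup_{[t_1,t_2]}|c-c^\circ|+t_1^{-2/3}\Big).$$

*Proof.* Put $A^\circ=c_1^\circ\cos t+c_2^\circ\sin t$. Subtracting the two equations gives
$$
\begin{aligned}
\tfrac23(\ddot r-\ddot r^\circ)={}&\varepsilon^2\ell^2r^{-7/3}+\delta^2B^2r^{-2/3}\\
&-\varepsilon^8\mu_2\big(r^{1/3}-(r^\circ)^{1/3}\big)-\varepsilon^2A^2\big(r^{-2/3}-(r^\circ)^{-2/3}\big)\\
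&-\varepsilon^2\big(A^2-(A^\circ)^2\big)(r^\circ)^{-2/3}\\
&-\varepsilon^2\big((A^\circ)^2-I/2\big)(r^\circ)^{-2/3}.
\end{aligned}
$$
We have $\varepsilon^6t\le1$ and $\int_0^N\varepsilon^2t^{-2/3}dt\le3$. The four lines are estimated as follows.

* The first has $L^1$ norm $O(t_1^{-2/3})$, because $B$ is bounded and integrable.
* The second is at most $C\varepsilon^2t^{-2/3}D$.
* The third has $L^1$ norm at most $C\sup|c-c^\circ|$.
* In the fourth, $(A^\circ)^2-I/2$ has a bounded primitive, and $\frac d{dt}(r^\circ)^{-2/3}=O(t^{-5/3})$. Integration by parts bounds its integral over $[t_1,t]$ by $Ct_1^{-2/3}$.

Finally, $|r-r^\circ|/t\le D(t_1)+\sup_{[t_1,t]}|\dot r-\dot r^\circ|$. Gronwall's inequality completes the proof. ∎

### The two-point problem

Take $K\in2\pi\mathbb N$. A *datum* is
$$d=\big(r(K)/K,\ \dot r(K),\ c(K),\ S(K),\ w,\ J,\ \mu\big),$$
where $w$ prescribes $T(N)$. For $N=\infty$, the entries $w$ and $\mu$ play no role. Let $\mathcal D_\eta$ be the closed complex ball of radius $\eta$, in the maximum norm, about $(\frac32,\frac32,c_*,0,0,J_*,0)$.

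**Proposition 4.** There is $\eta>0$ such that, for all large $K$ and both types, the following statements hold.

(a) For $K^3\le N\le\infty$ and $d\in\mathcal D_\eta$, system (7)–(8) has exactly one solution on $[K,N]$ with datum $d$, $r/t\in\Omega$ and $\|Z-Z_*\|\le2\eta$. We call it a *half-arch*. Its value at each $t$ is holomorphic in $d$, and is real for real $d$.

(b) For $N=\infty$, the limits $\kappa=\lim\dot r$ and $c_\infty=\lim c$ exist. With $I=c_{\infty,1}^2+c_{\infty,2}^2$, we have $(\kappa,I,\mu)\in\mathcal P$.

(c) Let $y$ be the corresponding solution of (13), and let $T^\infty$ be the $T$-component for $N=\infty$. As $N\to\infty$,

$$
\begin{aligned}
&\Big(T(K),\ \frac{r(N)}N,\ \dot r(N),\ c(N),\ \frac{S(N)}\varepsilon,\ \varepsilon^4\!\int_K^Nr^{-1/3}dt\Big)\\
&\qquad\longrightarrow\Big(T^\infty(K),\ y(1),\ y'(1),\ c_\infty,\ 0,\ \int_0^1y^{-1/3}d\xi\Big).
\end{aligned}\tag{16}
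$$

The convergence is uniform on $\mathcal D_{\eta/2}$, together with derivatives in $d$.

*Proof.* (a) Given a continuous $Z$ with $\|Z-Z_*\|<4\eta$, solve (7) from $t=K$. Apply Lemma 3 with $t_1=K$, $\kappa=\frac32$ and $c^\circ=c_*$. By (15) and $N\ge K^3$, we get $D\le C(\eta+K^{-2/3})$ as long as $r/t\in\Omega$. For small $\eta$ and large $K$, this is less than $\frac1{10}$. Thus $r/t$ stays in a compact subset of $\Omega$, $\dot r$ stays bounded, and $r$ exists on all of $[K,N]$.

Equation (7) now gives $\ddot r=O(t^{-2/3})$. Hence $\sigma$, $\gamma$ and $G$ are all $O(t^{-5/3})$. For fixed $t$, $G$ is holomorphic in $(Z,d)$. By Cauchy's inequality, its Lipschitz constant in $Z$ on the ball $\|Z-Z_*\|\le2\eta$ is at most $C\eta^{-1}t^{-5/3}$.

Define
$$
\Phi(Z)(t)=\begin{pmatrix}
c(K)+\int_K^tG_c(z)\,dz\\[2pt]
e^{K-t}S(K)+\int_K^te^{z-t}G_S(z)\,dz\\[2pt]
e^{t-N}w-\int_t^Ne^{t-z}G_T(z)\,dz
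\end{pmatrix},
$$
with $c(K)$, $S(K)$ and $w$ taken from $d$. By (10), the required solutions are exactly the fixed points of $\Phi$. For $N=\infty$ this uses the boundedness of $T$.

We have $\|\Phi(Z)-Z_*\|\le\eta+CK^{-2/3}$, and $\Phi$ has Lipschitz constant at most $C\eta^{-1}K^{-2/3}$. For large $K$, it is a contraction of the ball of radius $2\eta$. The iterates starting from $Z_*$ are holomorphic in $d$ and real for real $d$, and so is their limit.

(b) For $N=\infty$ we have $|\ddot r|\le C|B|^2t^{-2/3}$ and $|\dot c|\le Ct^{-5/3}$. The limits therefore exist, and

$$|\dot r-\kappa|+|c-c_\infty|\le Ct^{-2/3},\qquad|r/t-\kappa|\le C(K/t+t^{-2/3}).\tag{17}$$

The first bound at $t=K$ shows that $(\kappa,I,\mu)\in\mathcal P$ for small $\eta$ and large $K$.

(c) Consider any sequence of half-arches with $N_j\to\infty$, allowing $N_j=\infty$, whose data converge apart from $\mu$. By Arzelà–Ascoli, subsequences converge on compact $t$-intervals. Each limit solves the system with $\varepsilon=0$, and satisfies the bounds in (a) by Fatou's lemma. It is therefore the unique half-arch with $N=\infty$ and the limiting datum. Consequently, on every fixed interval $[K,t_1]$, the half-arch for $N$ converges to the one for $\infty$, uniformly in $d\in\mathcal D_\eta$.

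Now apply Lemma 3 on $[t_1,N]$, with $c^\circ=c_\infty$ and the $\kappa$ of (b). The convergence just proved, (15), (17) and $|\dot c|\le Ct^{-5/3}$ give
$$\limsup_{N\to\infty}\ \sup_{d\in\mathcal D_\eta}\ \sup_{[t_1,N]}\big(D+|c-c_\infty|\big)\le C(K/t_1+t_1^{-2/3}).$$
Since $t_1$ is arbitrary, the first four components of (16) converge. So does the last one, which equals $\int_{K/N}^1\big(r(N\xi)/N\big)^{-1/3}d\xi$ and has integrand $O(\xi^{-1/3})$. The fixed point formula gives $S(N)=O(e^{K-N}+N^{-5/3})=o(\varepsilon)$.

Thus (16) holds uniformly on $\mathcal D_\eta$. Cauchy's inequality gives convergence of the derivatives on $\mathcal D_{\eta/2}$. ∎

## 5. The layers

From now on all quantities are real. Using (12), fix $K$ so large that both models satisfy
$$\|Z-Z_*\|<\eta/4,\qquad|r/t-\tfrac32|+|\dot r-\tfrac32|<\eta/4\qquad\text{on }[K,\infty).$$
For each type, define $X$ by $t_{\rm mod}(X)=K$. We introduce two kinds of solutions of (6) on bounded intervals, called *layers*. Each has its own continuous coefficient $\mu(x)$, defined on $[-X-1,X+1]$.

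**The edge layer** has type 0 and parameters $(p,h,\tau)$ near $(0,1,0)$. It lives on $[0,X+\tau]$, with initial data
$$f=f'=g=g'=a=0,\quad a'=ha_0'(0),\quad b=b_0(0),\quad b'=b_0'(0)+p$$
at $x=0$. In particular $v(0)=v'(0)=0$. For this layer we set $s=1$.

**A crossing layer** has type 1 and seven parameters: $p^\pm,\tau$ near 0, $h^\pm,s$ near 1, and $k$ near $J_*$. It lives on $[-X,X+\tau]$. Its Cauchy data at $x=0$ are those of

$$
\begin{aligned}
f&=sx,&a&=h^+a_1(s^{1/3}x)+p^-\operatorname{Bi}(-s^{1/3}x),\\
g&=-k/s,&b&=h^-a_1(-s^{1/3}x)+p^+\operatorname{Bi}(s^{1/3}x).
\end{aligned}\tag{18}
$$

For $\varepsilon=0$, (18) is the exact solution.

The *mirror image* of a crossing layer is obtained by replacing $(a,b,f,g)(x)$ with $(b,a,-f,g)(-x)$. This is reversal followed by the gauge transformation with angle $\pi/2$. It exchanges the superscripts $\pm$ in (18).

The *right exit* of a layer is its state at $x=X+\tau$. The *left exit* of a crossing layer is the state of its mirror image at $x=X$.

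To each exit we attach a half-arch of the same type. Its values of $r,\dot r,A,P,S,J$ at $t=K$ are those of the exit. It has an additional parameter $w$ near 0, and its own coefficient $\mu(\xi)$. The *mismatch* is the value of $T$ at the exit minus the value $T(K)$ of the half-arch. If the mismatch vanishes, the half-arch continues the layer.

We restrict the parameters to small fixed neighborhoods, and require $\|\mu\|\le\eta/2$. Then all these data lie in $\mathcal D_{\eta/2}$ for large $N$.

**Lemma 5.** Let $N=\infty$ and $p=0$, where $p=(p^+,p^-)$ for a crossing layer. Let the other parameters be sufficiently close to their base values.

(a) The mismatches vanish. At each exit,

$$
\begin{gathered}
\kappa=\tfrac32s,\qquad c_\infty=\sqrt I\,(\cos\psi,-\sin\psi),\\
I=h^2s^{1/3}I_*,\qquad\psi=t_{\rm mod}\big(s^{1/3}(X+\tau)\big)-K.
\end{gathered}\tag{19}
$$

For a crossing layer, $h=h^+$ at the right exit; at the left exit, $h=h^-$ and $\tau$ is replaced by 0. Moreover, $J=hJ_*$ for the edge layer and $J=k$ for a crossing layer.

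(b) The derivative of the mismatches of the layer with respect to $p$ is invertible.

*Proof.* (a) Continue the layer beyond the exit. This continuation is the model evaluated at $t+\psi$, with $r$ multiplied by $s$, $(A,P)$ by $hs^{1/6}$, and $(B,Q)$ by a constant near 1. These operations are continuous in the norm $\|\cdot\|$. Hence the continuation satisfies the bounds of Proposition 4(a), and by uniqueness it is the attached half-arch. Formula (19) follows from (12). The values of $J$ follow from the Cauchy data.

(b) Suppose a directional derivative $\partial$ in $p$ annihilates the mismatches. At each exit, the continued layer and the attached half-arch then have the same first variation at $t=K$, and hence for all $t\ge K$.

For the half-arch, Cauchy's inequality gives $\partial B=O(1)$ and $\partial r=O(t)$ at fixed $t$. Since $b=r^{-1/6}B$ and $x=\text{const}+\int_K^tr^{-1/3}$, we get $\partial b=O(1)$ and $\partial x=O(x)$ at fixed $t$. As $b'$ decays exponentially, the variation of $b$ at fixed $x$ is also bounded as $x\to\infty$.

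For a crossing layer, $\operatorname{Bi}$ is unbounded, so (18) forces $\partial p^+=0$. The mirror image gives $\partial p^-=0$.

For the edge layer, the derivatives $\hat b=\partial_pb$ and $\hat f=\partial_pf$ satisfy
$$\hat b''=f_0\hat b+b_0\hat f,\qquad\hat f''=2b_0\hat b,$$
with $\hat b=\hat f=\hat f'=0$ and $\hat b'=1$ at $x=0$. All coefficients are nonnegative, so $\hat b\ge x$. Again the direction must be zero. ∎

## 6. Gluing

Fix $m\ge1$. Take an edge layer, numbered 0, and crossing layers numbered $1,\dots,m$, together with their $2m+1$ half-arches. Let $z\in\mathbb R^{9m+4}$ collect all parameters, including the $w$'s. Let $\boldsymbol\mu$ collect all coefficient functions, with the maximum norm. We impose $9m+4$ equations.

1. All $2m+1$ mismatches vanish.

2. For $j=1,\dots,m$, consider the right half-arch of layer $j-1$ and, with tildes, the left half-arch of layer $j$. At $t=N$ we require
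$$
\begin{gathered}
r/N=\tilde r/N,\qquad\dot r=-\dot{\tilde r},\qquad c_1=\tilde c_1,\qquad c_2=-\tilde c_2,\qquad J=\tilde J,\\
w=(\tilde\delta/\delta)\,\tilde S,\qquad\tilde w=(\delta/\tilde\delta)\,S.
\end{gathered}\tag{20}
$$

3. On the right half-arch of layer $m$, at $t=N$ we require
$$\dot r=0,\qquad c_2=0,\qquad w=S.\tag{21}$$

Since $N\in2\pi\mathbb N$, we have $c(N)=(A,P)(N)$. So (20) says that the two unscaled end states are reversals of each other, and (21) says that $\dot r=P=B=0$. Write the whole system as $\mathcal E_n(z,\boldsymbol\mu)=0$.

**Proposition 6.** There is $\eta_1>0$, independent of $m$, with the following property. For $n\ge n_0(m)$, the system has a solution $z_n(\boldsymbol\mu)$ that is continuous on the ball $\|\boldsymbol\mu\|\le\eta_1/m$.

If all coefficient functions equal one constant $\mu$, then $z_n$ is real-analytic in $\mu$ and converges in $C^1$ as $n\to\infty$. In the limit, all half-arches have $(\kappa,I)=(\frac32,\mathcal I(\mu))$, where $\mathcal I$ is analytic and independent of $m$.

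*Proof.* The layers live on bounded intervals. Their exit states therefore converge as $\varepsilon\to0$, together with first derivatives in $z$. By Proposition 4(c), $\mathcal E_n$ converges to a map $\mathcal E_\infty$ in $C^1$ with respect to $z$, uniformly in $\boldsymbol\mu$. By Cauchy's inequality, $D_z\mathcal E_\infty$ is uniformly Lipschitz in $z$. We solve $\mathcal E_\infty=0$ in three steps.

*Step 1: the parameters $w$ and $p$.* The ratios of the $\delta$'s in (20) are at most $\varepsilon^{-1}$. By (16), the equations for the $w$'s become $w=0$, and no other limit equation contains them. We take all $p=0$, which solves the mismatch equations by Lemma 5. In the notation of (19), the two equations for $c$ in (20) become $I=\tilde I$ and $\psi+\tilde\psi=0$.

*Step 2: slopes and amplitudes.* The first two equations in (20) become

$$y(1)=\tilde y(1),\qquad y'(1)+\tilde y'(1)=0,\tag{22}$$

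where $y$ and $\tilde y$ solve (13) with parameters $(\kappa,I,\mu)$ and $(\tilde\kappa,I,\tilde\mu)$. At the base point, the Jacobian of (22) in $(\tilde\kappa,I)$ is
$$\begin{pmatrix}-\partial_\kappa y(1)&0\\ \partial_\kappa y'(1)&2\,\partial_Iy'(1)\end{pmatrix}.$$
It is invertible by (14). Hence (22) locally determines $(\tilde\kappa,I)$ as an analytic function of $(\kappa,\mu,\tilde\mu)$. Likewise, the equation $y'(1)=0$ locally determines $I=\hat I(\kappa,\mu)$.

When $\mu=\tilde\mu$, the solution of (22) is $\tilde\kappa=\kappa$, $I=\hat I(\kappa,\mu)$. In general, therefore, $|\tilde\kappa-\kappa|\le C\|\boldsymbol\mu\|$.

Start from $\kappa_0=\frac32$ and solve (22) successively for $j=1,\dots,m$. Inductively,
$$|\kappa_j-\tfrac32|\le Cj\|\boldsymbol\mu\|\le C\eta_1.$$
So all steps stay in the allowed neighborhood if $\eta_1$ is small, independently of $m$. On the last half-arch we take $I=\hat I(\kappa_m,\mu)$, as (21) requires. By (19), this determines all parameters $s$ and $h$.

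*Step 3: phases and fluxes.* At left exits, $\psi$ is now fixed. At right exits, $\partial_\tau\psi>0$. The equations $\psi+\tilde\psi=0$, and $\psi=0$ on the last half-arch, thus determine the $\tau$'s. The flux equations determine the $k$'s.

We have found a zero $z_\infty(\boldsymbol\mu)$, each component of which is within $C\eta_1$ of its base value. With equations and unknowns ordered as above, its linearization is block triangular. Here we use that the mismatches vanish identically on $p=0$. The diagonal blocks are uniformly invertible by Lemma 5(b), (14) and (19). Hence $\mathcal A=D_z\mathcal E_\infty(z_\infty,\boldsymbol\mu)$ has an inverse bounded uniformly in $\boldsymbol\mu$; the bound may depend on $m$.

For large $n$, the map $z\mapsto z-\mathcal A^{-1}\mathcal E_n(z,\boldsymbol\mu)$ is therefore a contraction of a small ball of fixed radius about $z_\infty(\boldsymbol\mu)$. Its fixed point $z_n$ is continuous in $\boldsymbol\mu$ and converges uniformly to $z_\infty$.

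For a common constant $\mu$, the map $\mathcal E_n$ is analytic in $(z,\mu)$ and converges in $C^1$ in both variables. The implicit function theorem gives analyticity of $z_n$. The formula $Dz_n=-(D_z\mathcal E_n)^{-1}D_\mu\mathcal E_n$ gives $C^1$ convergence. By Step 2, $\mathcal I(\mu)=\hat I(\frac32,\mu)$. ∎

## 7. Proofs of Theorem A and Corollary B

**Assembling the solution.** Take $z=z_n(\boldsymbol\mu)$. Place the layers and half-arches end to end, with the left half-arches reversed. At each junction, the Cauchy data agree up to gauge. After successive gauge transformations we obtain a $C^1$ solution of (2) on an interval $[0,L/2]$, with $v(0)=v'(0)=0$.

Apply one more gauge transformation so that $\theta=0$ at $L/2$. By (21), $u$ and $v$ are then real at $L/2$, while $u'$ and $v'$ are purely imaginary. Setting $(u,v)(L-x)=(\bar u,\bar v)(x)$ extends the solution to $[0,L]$, with reflected coefficients.

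Put $\lambda=\varepsilon^4L$. The pair $L^2(u,v)(Lx)$ solves (2)–(4), with coefficients equal to $\lambda^2\mu$ at corresponding points.

Since $t/4<r<2t$, each half-arch has $x$-length $\int_K^Nr^{-1/3}dt$ between $N^{2/3}$ and $3N^{2/3}$ for large $N$. The layers have bounded length. Hence, for large $n$,

$$m\le\lambda\le20m.\tag{23}$$

Before rescaling, $|v|\le CN^{2/3}$ everywhere. On the part $t\ge N/2$ of a half-arch we have $|v|\ge N^{2/3}/4$, and this part has $x$-length at least $N^{2/3}/3$. Since $L=\lambda N^{2/3}$, the rescaled solution satisfies (5), with a constant depending only on $m$.

It remains to choose $\boldsymbol\mu$ so that the coefficients are the prescribed ones.

**Constant coefficients.** Let all coefficient functions equal a constant $\mu$ with $|\mu|\le\eta_1/m$. By Proposition 6 and (16),
$$\lambda=\lambda_n(\mu)\longrightarrow(4m+2)\int_0^1y^{-1/3}d\xi\quad\text{in }C^1,$$
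where $y$ has parameters $(\frac32,\mathcal I(\mu),\mu)$. Thus $|\nabla\lambda_n|\le Cm$ for large $n$, with $C$ independent of $m$. We must solve
$$\mu=\lambda_n(\mu)^{-2}(\alpha,\beta).$$
By (23), the right side has norm at most $M/m^2$, and its derivative in $\mu$ has norm at most $CM/m^2$. Fix $m$ so large that
$$M/m^2<\eta_1/m,\qquad CM/m^2<\tfrac12,$$
and then take $n$ large. The equation has a unique solution, which is analytic in $(\alpha,\beta)\in[-M,M]^2$. The Cauchy data of the rescaled solution at $x=\frac12$ are then analytic in $(\alpha,\beta)$, and hence so is the solution in $C^2[0,1]^2$. This proves part 2.

**Variable coefficients.** Keep the same $m$ and $n$. Suppose first that $\alpha,\beta$ are continuous.

Each coefficient function in $\boldsymbol\mu$ depends on a local coordinate: $x$ on a layer, or $\xi=t/N$ on a half-arch. Let $\zeta_{\boldsymbol\mu}$ send a local coordinate to the position in $[0,\frac12]$ of that point of the rescaled solution. Coordinates outside the range actually used are first moved to the nearest endpoint of that range. Define
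$$\Psi(\boldsymbol\mu)=\lambda^{-2}\,(\alpha,\beta)\circ\zeta_{\boldsymbol\mu}.$$

By (23), $\Psi$ maps the ball $\|\boldsymbol\mu\|\le\eta_1/m$ into itself. It is continuous. For fixed $n$, the maps $\zeta_{\boldsymbol\mu}$ are uniformly Lipschitz, so $\Psi$ has relatively compact image. Schauder's theorem gives a fixed point. The corresponding solution has coefficients $\alpha,\beta$ on $[0,\frac12]$, and by symmetry on all of $[0,1]$.

For $\alpha,\beta\in L^\infty$, approximate them almost everywhere by continuous symmetric functions bounded by $M$. For fixed $n$, the solutions just constructed are uniformly bounded, and hence bounded in $W^{2,\infty}$ by (2). A subsequence converges in $C^1$ to a solution of (2)–(5). This proves Theorem A. ∎

**Proof of Corollary B.** Write $\chi_j=k_j\chi$, with positive constants $k_j$ and $\int_0^1\chi^{2/5}=1$. Set
$$\zeta(x)=\int_0^x\chi^{2/5},\qquad E_1=\frac{\chi^{-1/5}\,u(\zeta)}{\omega^2\sqrt{k_1k_2}},\qquad E_2=\frac{\chi^{-1/5}\,v(\zeta)}{\omega^2k_1}.$$
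Then (1) becomes (2)–(3) in the variable $\zeta$, with
$$
\begin{aligned}
\alpha&=\omega^2q_1\chi^{-4/5}+\chi^{-3/5}(\chi^{-1/5})'',\\
\beta&=4\omega^2q_2\chi^{-4/5}+\chi^{-3/5}(\chi^{-1/5})''.
\end{aligned}
$$
These coefficients are symmetric in $\zeta$ and uniformly bounded for $\omega\le\omega_0$, so Theorem A applies. The norm $\|E_2\|_{L^2}$ is gauge invariant and tends to infinity with $n$. Hence infinitely many of the solutions are inequivalent. ∎

## 8. Proof of Theorem C

The notation in this section is independent of Sections 2–7. With $(u,v)=\omega^2(E_1,E_2)$ and $\alpha=\omega^2q$, the equations are

$$u''+\alpha u+\chi v\bar u=0,\qquad v''+4\alpha v+\chi u^2=0.\tag{24}$$

Solve (24) with $v(0)=v'(0)=0$ and $(u(0),u'(0))=z\in\mathbb C^2\setminus\{0\}$. Put
$$\Gamma(q,\chi,\omega,z)=(v(1),v'(1))\in\mathbb C^2,\qquad0<\omega<1.$$
This map is smooth on the open set where the solution exists on $[0,1]$. Its zeros correspond exactly to the eigenfunctions. We show that 0 is a regular value. Fix a zero of $\Gamma$.

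**Step 1: the flux is nonzero.** Suppose that $J=\operatorname{Im}(\bar uu'+\bar vv')$ vanishes. Then $z$, and hence $(u,v)$, is real after a gauge transformation. Real solutions at low frequency were excluded in [2]; here is a short proof.

Let $\varphi''+4\alpha\varphi=0$, with $\varphi(0)=0$ and $\varphi'(0)=1$. Since $4\alpha<8<\pi^2$, Sturm comparison gives $\varphi>0$ on $(0,1]$. Testing the second equation of (24) against $\varphi$ gives $\int_0^1\chi u^2\varphi=0$. This is impossible for real $u\not\equiv0$. So $J\ne0$.

In particular $u(1)\ne0$. Taylor expansion at $x=1$ gives

$$\operatorname{Im}(u^2\bar v)=-\tfrac23\chi(1)|u(1)|^2J\,(x-1)^3+O(|x-1|^4).\tag{25}$$

**Step 2: the derivative in $(q,\chi)$ is onto.** Set
$$R=|u|^2+2|v|^2,\qquad W=\operatorname{Re}(u^2\bar v),\qquad H=|u'|^2+\tfrac12|v'|^2+\alpha R+\chi W.$$
Every solution of (24) satisfies

$$H'=\alpha'R+\chi'W,\qquad\big(|u|^2+\tfrac12|v|^2\big)''=2H-4\alpha R-5\chi W.\tag{26}$$

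The linearization of (24),
$$(U,V)\mapsto\big(U''+\alpha U+\chi(v\bar U+V\bar u),\ \ V''+4\alpha V+2\chi uU\big),$$
is formally symmetric for the pairing $\operatorname{Re}\int(2\bar UU_1+\bar VV_1)$. Let $(U,V)$ lie in its kernel, with $U(1)=U'(1)=0$. Write $\partial$ for the first variation in the direction $(U,V)$. If $(U_1,V_1)$ is the variation of the solution caused by a change $(\hat\alpha,\hat\chi)$ of the coefficients at fixed $z$, then Green's formula gives
$$\operatorname{Re}\big(\bar VV_1'-\bar V'V_1\big)(1)=-\int_0^1(\hat\alpha\,\partial R+\hat\chi\,\partial W)\,dx.$$

Suppose the derivative of $\Gamma$ in $(q,\chi)$ is not onto. Then we can choose $(V(1),V'(1))\ne0$ so that the left side always vanishes. It follows that $\partial R\equiv\partial W\equiv0$.

By (26), $\partial H$ is constant. It vanishes at $x=1$, because $U'(1)=v'(1)=0$. By (26) again, $\partial(|u|^2+\frac12|v|^2)$ is affine. Its value and derivative vanish at $x=1$, so it is zero. Together with $\partial R=0$, this gives
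$$\operatorname{Re}(\bar uU)=\operatorname{Re}(\bar vV)=0.$$

On a punctured left neighborhood of 1, (25) shows that $\operatorname{Im}(u^2\bar v)\ne0$. There we can write $U=i\phi_1u$ and $V=i\phi_2v$, with real functions $\phi_1,\phi_2$. Then
$$0=\partial W=(\phi_2-2\phi_1)\operatorname{Im}(u^2\bar v).$$
Hence $V=2vU/u=O(|x-1|^4)$. This contradicts $(V(1),V'(1))\ne0$.

**Step 3: conclusion.** The set $\Gamma^{-1}(0)$ is a separable Banach manifold. Its projection to $\mathcal M$ is a smooth Fredholm map of index $5-4=1$. The Sard–Smale theorem [7] states that the regular values of a smooth Fredholm map between separable Banach manifolds form a residual set.

For a regular value $(q,\chi)$, the zeros $(\omega,z)$ of $\Gamma$ form a possibly empty one-dimensional submanifold of $\mathbb R^5$. The gauge orbit of each zero is a circle in this manifold, and is therefore a connected component. There are at most countably many components, and $\omega$ is constant on each. ∎
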